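\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}\nc{\bA}{\mathbb A}\nc{\bP}{\mathbb P}
\nc{\cO}{\mathcal O}\nc{\cA}{\mathcal A}\nc{\cL}{\mathcal L}
\nc{\cR}{\mathcal R}\nc{\cS}{\mathcal S}\nc{\Fl}{\mathcal F}
\nc{\msl}{\mathfrak{sl}}\nc{\mgl}{\mathfrak{gl}}\nc{\fu}{\mathfrak u}
\nc{\La}{\Lambda}\nc{\ga}{\gamma}\nc{\ka}{\kappa}\nc{\om}{\omega}
\nc{\ve}{\varepsilon}\nc{\pa}{\partial}
\nc{\tX}{\widetilde X}\nc{\tZ}{\widetilde Z}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\adj}{adj}

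\begin{document}
\title{Degenerate affine flag varieties and isotropic lattice chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the PBW degenerate flag variety of $\widehat{\msl}_n$ for an
arbitrary dominant weight. Its points are lattice chains of rank $2n$ which are
isotropic for a skew-symmetric $n$-form. We prove that its finite-dimensional
approximations are Cohen--Macaulay and satisfy the Borel--Weil theorem, and we
determine exactly which of them are normal. For $n\ge3$ all but finitely many of
them have non-rational singularities, and so are not Schubert varieties.
\end{abstract}
\maketitle

\section*{Introduction}
The PBW filtration turns a highest weight module into a cyclic module over an
abelian Lie algebra. The closure of the orbit of the highest weight line is the
degenerate flag variety \cite{F2}. For $\msl_n$ these varieties have a
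description in terms of linear algebra. They are normal, have rational
singularities and satisfy the Borel--Weil theorem \cite{FF}, and they are
Schubert varieties \cite{CL}.

Feigin, Finkelberg and Reineke \cite{FFR} asked how much of this survives for
affine algebras. Their main theorems concern an analogue ${\rm Gr}^a(\mgl_n)$ of
the degenerate affine Grassmannian, defined by linear algebra. It is a union of
Schubert varieties ${\rm Gr}^a_N(\mgl_n)$ for $\widehat{SL}_{2n}$, each of which
compactifies a vector group. The actual PBW degeneration for $\widehat{\msl}_n$
is identified there only for $n=2$ and the basic weight. P\"utz \cite{P} later
studied the flag version of ${\rm Gr}^a(\mgl_n)$ by means of cyclic quivers. On
the algebraic side, the defining relations of the PBW graded basic module of
$\widehat{\msl}_n$ are known (see \cite{F1}, \cite{Ka}).

We treat $\widehat{\msl}_n$ for all $n$ and all dominant weights, hence for all
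levels and all partial flag varieties. We describe the degenerate flag variety
by lattice chains, and we show that its approximations are Cohen--Macaulay and
satisfy the Borel--Weil theorem. The remaining properties from the finite case
break down. The $N$-th approximation is normal if and only if $N\le1$ or the
highest weight involves at most four fundamental weights. For $n\ge3$ and
$N\ge8n$ its singularities are never rational. So the Schubert property of
${\rm Gr}_N^a(\mgl_n)$ fails for $\msl_n$, even for the Grassmannian.

The $N$-th approximation has codimension $N$ in a Schubert variety, and its
equations can be imposed one at a time on a resolution of that variety. We
combine a vanishing theorem on the resolution with a dimension estimate for a
quiver Grassmannian. Several ideas come from elsewhere. The doubling of the rank
is from \cite{FFL} and \cite{FFR}, and our stratification is modelled on
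\cite{CFR}. The exchange of line bundles in Proposition \ref{van} resembles the
commutation relations of \cite{CW}. The upper bound for the PBW graded module is
a fusion argument in the spirit of \cite{FL} and \cite{F1}.

Section 1 fixes the notation. Section 2 states the main theorems and constructs
the resolution. Section 3 contains the dimension estimate and its consequences.
Section 4 deals with singularities, and Section 5 compares the geometry with the
PBW filtration.

\section{The setup}
\subsection{PBW filtration}
Let $n\ge2$, $W=\bC^n$, $\cO=\bC[[t]]$ and $V=W((t))$. Put
$v_{nl+j}=w_jt^{-l-1}$, where $w_1,\dots,w_n$ is the standard basis of $W$. We
fix a dominant weight of $\widehat{\msl}_n$ of level $k=\sum k_i>0$,
\[
\La=\sum_{i=0}^{e-1}k_i\La_{j_i},\qquad 0\le j_0<\dots<j_{e-1}<n,\quad k_i>0 .
\]
Thus $e$ is the number of fundamental weights involved. Put $j_{i+e}=j_i+n$,
$k_{i+e}=k_i$ and $n_i=j_i-j_{i-1}$. Let $H_i\subset V$ be the lattice generated
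by the $v_p$ with $p\le j_i$. The $v_p$ with $j_{i-1}<p\le j_i$ form the $i$-th
\emph{block}. The $t$-linear matrix unit $E_{pq}:v_q\mapsto v_p$ has
\emph{height} $a-b$ if $v_p$ and $v_q$ lie in the blocks $a$ and $b$. Let
\[
\cA_s=\{\phi\in\mgl_n((t)):\ \phi H_i\subset H_{i+s}\text{ for all }i\},
\qquad\cA=\cA_0 .
\]
Then $t\cA_s=\cA_{s-e}$, and
\begin{equation}\label{trace}
\tr(\cA\phi)=t^{-\lfloor s/e\rfloor}\cO\quad\text{for }
\phi\in\cA_s\setminus\cA_{s-1}.
\end{equation}

Let $L_\La$ be the irreducible module of highest weight $\La$ and $L^a_\La$ its
PBW graded space. The quotient of $\widehat{\msl}_n$ by the stabilizer of the
highest weight line is $\fu=\{\phi:\tr\phi\in\cO\}/\cA$. We regard $L^a_\La$ as
a quotient algebra of $S(\fu)$. For $N\ge0$ put
\[
r=e(N+1)-1,\qquad \fu_N=\fu\cap(\cA_r/\cA).
\]
So $\fu_N$ is the sum of the root spaces for the roots $-\beta$ with
$0<(\La,\beta)<(N+1)k$. For $\La=k\La_0$ it is
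$\bigoplus_{l=1}^N\msl_nt^{-l}$, which is the truncation used in \cite{FFR}. Let
$L^a_{\La,N}\subset L^a_\La$ be the subalgebra generated by $\fu_N$.

\begin{dfn}
The degenerate affine flag variety $\Fl^a_\La$ is the closure of $\exp(\fu)$ in
$\bP(L^a_\La)$ (see \cite[Definition 1.7]{FFR}). Its $N$-th approximation
$\Fl^a_{\La,N}$ is the closure of $\exp(\fu_N)$.
\end{dfn}

\subsection{Semi-infinite wedge spaces}
Let $F^{(j)}$ be the semi-infinite wedge space with vacuum
$v_j\wedge v_{j-1}\wedge\cdots$, graded by the number of factors $v_p$ with
$p>j$. An element $\phi\in\widehat{\msl}_n$ raises this degree by at most one.
On $F^{(j_i)}$ its part of degree one is given by the finite matrix
$\phi:H_i\to V/H_i$. These parts commute, so they define an action of $\fu$ on
$\mathbf F=\bigotimes_i(F^{(j_i)})^{\otimes k_i}$. The product of the vacua
generates $L_\La$. As in \cite[Lemma 2.14]{FFR}, taking top components gives a
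map of $\fu$-modules
\begin{equation}\label{map}
L^a_\La\longrightarrow\mathbf F .
\end{equation}
We denote the image of $L^a_{\La,N}$ by $\tilde L_{\La,N}$.

\subsection{Lattice chains}
A \emph{chain} in $V$ or $V\oplus V$ is a sequence of $\cO$-lattices with
$U_i\subset U_{i+1}$ and $tU_i=U_{i-e}$. We identify $U_i$ with $U_{i-e}$ by
$t$. A chain then becomes a free $\bZ/e$-graded module over $\cR=\bC[[u]]$,
where $u$ has degree one and acts by the inclusions. Thus $u^e=t$ and
$(u^{-s}H)_i=H_{i+s}$. The vectors $v_1,\dots,v_n$, placed in the degrees of
their blocks, form the \emph{standard basis} of $H$. All homomorphisms have
degree zero. Every chain in $V\oplus V$ has the form
\[
U(U',U'',\phi)=\{(x,\phi x+y):\ x\in U',\ y\in U''\},
\]
where $U',U''$ are chains in $V$, and $\phi\in\mgl_n((t))$ is determined modulo
$\Hom(U',U'')$.

Let $Q$ be the set of chains such that $U'\subset H\subset U''$ and the modules
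\[
M'=H/U',\qquad M''=U''/H
\]
have the same dimension vector $\ga=(\ga_i)$. It is the union of the projective
varieties $Q_N=\{U\in Q:u^rH\oplus H\subset U\subset H\oplus u^{-r}H\}$, which
may be reducible. The image of $U_i$ in $H_i\oplus V/H_i\simeq V$ is a point of
the Sato Grassmannian. Hence the Pl\"ucker coordinates give a closed embedding
$Q\subset\bP(\mathbf F)$. Let $\cL$ be the restriction of $\cO(1)$. For
$\La=k\La_0$ we have $Q={\rm Gr}^a(\mgl_n)$ and $Q_N={\rm Gr}^a_N(\mgl_n)$.

The chains $U(H,H,\phi)$ form an open subset $\cA_r/\cA$ of $Q_N$, which we call
the \emph{cell}. Let $X=X_N$ be its closure, and let $Z=Z_N$ be the closure of
$\fu_N$. The linear span of $Z_N$ is $\tilde L_{\La,N}$.

\begin{dfn}
Define a $\bC((t))$-valued $n$-form on $V\oplus V$ by
\[
\om\bigl((x_1,y_1),\dots,(x_n,y_n)\bigr)
=\sum_{j=1}^n\det(x_1,\dots,x_{j-1},y_j,x_{j+1},\dots,x_n).
\]
A chain $U\in Q$ is \emph{isotropic} if $\om(U_i)\subset\det(H_i)$ for all $i$.
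Here both sides denote the modules of values on $n$-tuples.
\end{dfn}

Evaluating $\om$ on a basis, we see that $U(U',U'',\phi)$ is isotropic if and
only if
\begin{equation}\label{iso}
t^{\ga_i}\tr\phi\in\cO\quad\text{and}\quad t^{\ga_i}U''_i\subset U'_i
\qquad\text{for all }i .
\end{equation}

\subsection{Quoted results}
We use the following facts.
\begin{itemize}
\item[(A)] Schubert varieties of Kac--Moody groups are normal and have rational
singularities. All sections of the line bundle of a dominant weight on them are
restrictions of linear forms on the corresponding integrable module
\cite[Chapter 8]{Ku}.
\item[(B)] Let $\pi:Y\to Y'$ be projective, $(Y,\Delta)$ a klt pair and $D$ a
Cartier divisor. If $D-K_Y-\Delta$ is $\pi$-nef and $\pi$-big, then
$R^{>0}\pi_*\cO(D)=0$ (Kawamata--Viehweg, \cite[Theorem 1-2-5]{KMM}).
\item[(C)] Let a variety be flat over $\bA^1$. If a fiber is irreducible and
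generically reduced, and its reduction is normal, then it is reduced (Hironaka,
\cite[Lemma III.9.12]{H}).
\item[(D)] If $x\in\msl_n$ is nilpotent of rank one, then
$(\sum_lxt^{-l}z^l)^{k+1}=0$ on $L_\La$ \cite[Section 6.6]{LL}.
\end{itemize}
When we count dimensions, groups and spaces of power series are truncated modulo
a large power of $t$.

\section{Degenerate affine flag varieties of type $A$}
\subsection{Main theorems}
Let $V_{k\om_n}$ be the irreducible $\msl_{2n}$-module of highest weight
$k\om_n$, and put $\delta_k=\dim V_{k\om_n}-\dim V_{(k-1)\om_n}$. Both theorems
hold for every dominant weight $\La$ of positive level.

\begin{thm}\label{fdim}
Let $N\ge0$.
\begin{itemize}
\item $\Fl^a_{\La,N}$ is a Cohen--Macaulay variety of dimension
$N(n^2-1)+n^2-\sum n_i^2$. It has codimension $N$ in a Schubert variety for
$\widehat{SL}_{2n}$.
\item For $m\ge1$ we have $H^0(\Fl^a_{\La,N},\cO(m))^*\simeq L^a_{m\La,N}$, and
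the higher cohomology vanishes. Moreover,
$\dim L^a_{\La,N}=\delta_k^N\dim L^a_{\La,0}$.
\item $\Fl^a_{\La,N}$ is normal if and only if $N\le1$ or $e\le4$.
\item If $n\ge3$ and $N\ge8n$, the singularities of $\Fl^a_{\La,N}$ are not
rational. So it is not a Schubert variety of any Kac--Moody group.
\end{itemize}
\end{thm}

\begin{thm}\label{infdim}
The map \eqref{map} is injective. It identifies $\Fl^a_\La$ with the ind-variety
of isotropic chains in $Q$. In particular, $\Fl^a_\La$ depends only on the set
of fundamental weights involved in $\La$.
\end{thm}

For $\La=\La_0$ the injectivity is Conjecture 2.13 of \cite{FFR}. We first prove
the geometric statements for $Z_N$. The identification $Z_N=\Fl^a_{\La,N}$ is
made in Section 5.

\subsection{Desingularization}
Put $U^r=H\oplus u^{-r}H$ and $U^{r+1}=H\oplus u^{-r-1}H$. Let $\tX$ be the
variety of sequences of chains $U^r\supset U^{r-1}\supset\dots\supset U^0$ such
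that $uU^s\subset U^{s-1}$ and $S_s=U^{s-1}/uU^s$ has dimension vector $(n_i)$.
Then $T_s=U^s/U^{s-1}$ has dimension vector $(n_{i+s})$. The variety $\tX$ is a
tower of Grassmann bundles with relative tangent bundles
$\Hom(S_{s,i},T_{s,i})$. Let $\pi:\tX\to Q_N$ be given by $U^0$.

For $1\le s\le r$ let $\pa_{s,i}$ be the divisor of the determinant of
$S_{s,i}\to S_{s+1,i}$, and put $\pa_s=\sum_i\pa_{s,i}$. Locally $\tX$ is a
product of Grassmannians, and the $\pa_{s,i}$ are the preimages of their
Schubert divisors. Hence the locus where these maps have coranks $\ka_{s,i}$ has
codimension $\sum\ka_{s,i}^2$. The generic determinant has log canonical
threshold one, so $(\tX,\sum b_s\pa_s)$ is klt for $0\le b_s<1$.

The complement of $\sum\pa_s$ is the preimage of the cell and maps
isomorphically onto it. It is an orbit of the parahoric group $P$ stabilizing
$U^r$ and $U^{r+1}$. Thus $X=\pi(\tX)$ is a Schubert variety for
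$\widehat{SL}_{2n}$, of dimension $(N+1)n^2-\sum n_i^2$. Each element of $P$
factors uniquely as
\begin{equation}\label{gauss}
\begin{pmatrix}G_0&0\\0&G_0\end{pmatrix}
\begin{pmatrix}1&0\\ \psi&G\end{pmatrix}
\begin{pmatrix}1&h\\0&1\end{pmatrix},
\qquad G_0,G\in\cA^\times,\ \psi\in\cA_r,\ h\in t^{N+1}\cA .
\end{equation}
The first factor preserves $Z$. The middle factors form a group $\Gamma$, which
sends $U(U',U'',\phi)$ to $U(U',GU'',G\phi+\psi)$.

The class $\ve_{s,i}=c_1(U^r_i/U^s_i)$ is generated by Pl\"ucker coordinates. On
the cell these are the minors of $\phi:H_i\to V/H_{i+s}$. We have
$\cL=\sum k_i\ve_{0,i}$ and
\begin{equation}\label{cl}
c_1(T_{s,i})=\ve_{s-1,i}-\ve_{s,i},\qquad
c_1(S^*_{s,i})=\ve_{s-1,i}-\ve_{s,i-1}=\sum_{p\ge s}\pa_{p,i}.
\end{equation}
Summing the relative canonical classes gives
$-K_{\tX}=\sum_i(n_i+n_{i+1})\ve_{0,i}$. So $X$ is Gorenstein and $\pi$ is
crepant. We represent $c_1(S_s^*)$ and $\sum_i\ve_{s,i}$ by the divisors
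\[
\mu_s=\sum_{p\ge s}\pa_p,\qquad \ve_s=\sum_{p>s}(p-s)\pa_p .
\]

\begin{lem}\label{bb}
The locus in $\tX$ where $U^0$ has a given vector $\ga$ has codimension at least
$\max\ga$.
\end{lem}
\begin{proof}
Let $\bC^*$ scale the second summand of $V\oplus V$. The limit of $U^s$ at zero
is $(U^s)'\oplus(U^s)''$. Put $\ga^s_i=\dim H_i/(U^s)'_i$. By \cite{BB}, the
attracting set of a fixed component has codimension
\[
\sum_{s,i}\dim T'_{s,i}\,\dim S''_{s,i}
=\sum_{s,i}(\ga_i^{s-1}-\ga_i^s)(\ga_i^{s-1}-\ga_{i-1}^s).
\]
For each $s$, the term with $\ga_i^{s-1}$ maximal is at least
$\max\ga^{s-1}-\max\ga^s$. Finally, $\ga^0=\ga$ and $\ga^r=0$.
\end{proof}

We need explicit slices to the boundary. Choose distinct standard basis vectors
$x_1,\dots,x_d$ of $H$, distinct standard basis vectors $y_1,\dots,y_d$, and
integers $1\le s_j\le r$ with $s_j\equiv\deg y_j-\deg x_j\pmod e$. Let $E_j$ be
the matrix unit $x_j\mapsto u^{-s_j}y_j$. The map $c\mapsto\sum c_j^{-1}E_j$
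into the cell extends to
\[
\sigma:\bA^d\to\tX .
\]
Indeed, for $s<s_j$ the generators $(x_j,0)$ and $(0,u^{-s}y_j)$ of
$H\oplus u^{-s}H$ are replaced by $(c_jx_j,u^{-s_j}y_j)$ and $(u^{s_j-s}x_j,0)$.
We have $\sigma^*\pa_s=\sum_{s_j=s}\{c_j=0\}$.

\begin{lem}\label{slice}
\begin{enumerate}
\item The numbers of indecomposable summands of $M'$ and $M''$ are constant on
each $P$-orbit $O\subset X$. Suppose that both equal $d$, that $\codim O\le d$,
and that $\pi$ is an isomorphism over $O$. Then $\codim O=d$ and
$O=P\pi\sigma(0)$ for a suitable $\sigma$.
\item If $\pi$ is an isomorphism near $\sigma(0)$, then for each $j$ either
$s_j<e$ or $s_j\ge eN$.
\item Each boundary divisor of $X$ has a dense orbit $P\pi\sigma(0)$ with $d=1$.
The divisors $\pa_s$ with $e\le s<eN$ are exceptional.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The cokernel of $S_1\to S_{r+1}$ is the top of $M'$, and the kernel of
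$u^r:T_{r+1}\to T_1$ is the socle of $M''$. This proves the constancy. It also
gives $d\le\sum\ka_{s,i}\le\sum\ka_{s,i}^2\le\codim O$, so equalities hold. The
orbit $\pi^{-1}(O)$ contains a fixed point of the diagonal torus. There each of
the $2n$ basis directions lies either in $S_s$ or in $T_s$, and exactly $d$
exchanges between $S$ and $T$ occur as $s$ decreases. They involve $d$ different
directions from each summand of $V\oplus V$. So the point is $\sigma(0)$.

(2) If $e\le s_j<eN$, the multiples of $\psi=t^{-1}E_j\in\cA_r$ fix $U^0$ and
move $U^{s_j}$.

(3) Since $X$ is normal, $\pi$ is an isomorphism over every orbit of codimension
one. There $\sum\ka_{s,i}=1$, so (1) and (2) apply.
\end{proof}

\subsection{Vanishing}
For $J\subset[1,N]$ put $\mu_J=\sum_{m\in J}\mu_{em}$.

\begin{prop}\label{van}
The complex $R\pi_*\cO(-\mu_J)$ is a maximal Cohen--Macaulay sheaf on $X$, and
$H^{>0}(\tX,\cL(-\mu_J))=0$.
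\end{prop}
\begin{proof}
Let $B=\sum b_s\ve_s$ be a rational divisor with $b_s\ge0$ for $s>0$. It is
$\pi$-nef, so $R^{>0}\pi_*\cO(\lceil B\rceil)=0$ by (B). This applies to
\[
-\mu_{[1,j]}=\lceil(\ve_{ej}-\ve_0)/e\rceil,\qquad
\mu_{[j,N]}=\lceil\ve_{ej-1}/e\rceil .
\]
Since $\cL-K_{\tX}+(\ve_{ej}-\ve_0)/e$ is nef and big, (B) also gives
$H^{>0}(\tX,\cL(-\mu_{[1,j]}))=0$. By Grothendieck duality, $R\pi_*\cO(D)$ is
the derived dual of $R\pi_*\cO(-D)$. A sheaf whose derived dual is a sheaf is
maximal Cohen--Macaulay. So it suffices to show that $R\pi_*\cO(-\mu_J)$ depends
only on $|J|$.

First let $N=2$. Then we also have $-\mu_{2e}=\lceil-\ve_0/2e\rceil$ and
$\mu_e=\lceil\ve_{e-1}/2e\rceil$. Hence $\cO(-\mu_e)$ and $\cO(-\mu_{2e})$ have
no higher direct images, and $\pi_*\cO(-\mu_e)$ is reflexive. The divisor
$\mu_e-\mu_{2e}$ is exceptional by Lemma \ref{slice}. So the inclusion
$\pi_*\cO(-\mu_e)\subset\pi_*\cO(-\mu_{2e})$ is an isomorphism in codimension
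one, and therefore everywhere.

In general, let $m<N$, $m\in J$ and $m+1\notin J$. Consider the map forgetting
the $U^s$ with $e(m-1)<s<e(m+2)-1$. Locally on its image, it is a smooth base
change of the map $\pi$ for $N=2$. The classes $\mu_{em},\mu_{e(m+1)}$
correspond to $\mu_e,\mu_{2e}$, and all other $\mu_{em'}$ are pulled back from
the image. So replacing $m$ by $m+1$ in $J$ does not change the derived direct
image.
\end{proof}

\subsection{Equations}
Let $\Omega$ be the $\bC((u))$-linear $n$-form on $H[u^{-1}]^{\oplus2}$ given by
the same formula as $\om$, with determinants taken in the standard basis of $H$.
Consider the conditions
\begin{equation}\label{cond}
\Omega(U^s)\subset u^{-s}\cR .
\end{equation}
For $1\le m\le N+1$ let $\tZ^m\subset\tX$ be the subscheme where they hold for
all $s\ge e(m-1)$. Put $\tZ=\tZ^1$. On the cell, $\tZ$ is the linear subspace
$\fu_N$.

\begin{lem}\label{eq}
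We have $\tZ^{N+1}=\tX$, and $\tZ^m$ is a Cartier divisor in $\tZ^{m+1}$ of
class $\mu_{em}$. The chains in $\pi(\tZ)$ are isotropic.
\end{lem}
\begin{proof}
Condition \eqref{cond} holds for $s=r$. Where it holds for $s$, the form
$u^s\Omega$ modulo $u$ defines a section of $\det S_s^*$, and the condition for
$s-1$ is the vanishing of this section. The dimension vector of $S_s$ is that of
$H/uH$. So the value of $\Omega$ on homogeneous lifts of a basis of $S_s$ lies
in $\bC((u^e))$, and the section is zero unless $e$ divides $s$. Thus
$\tZ^{N+1}=\tX$, and $\tZ^m\subset\tZ^{m+1}$ is the zero scheme of a section of
$\cO(\mu_{em})$.

At a point of $\tZ$, choose an $\cO$-basis of $U_i^0$ adapted to the filtration
$(u^pU^p)_i$, $0\le p<e$. The successive quotients have dimensions $n_{i-p}$,
and $u^pU^p\subset u^pU^{e-1}$. Condition \eqref{cond} for $s=e-1$ therefore
gives $\Omega(U_i^0)\subset u^{w+1-e}\cR$, where $w=\sum_{p<e}pn_{i-p}$. In
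degree $i$, the form $u^{-w}\Omega$ equals $\om$ divided by a generator of
$\det(H_i)$. Since $u^{1-e}\cR\cap\bC((t))=\cO$, the chain $U^0$ is isotropic.

The locus $\min\ga=d$ has codimension at least $d$ by Lemma \ref{bb}. It is
stable under the translations $\psi\in\cA_r$, which shift $\tr\phi$ by arbitrary
elements of $t^{-N}\cO$. By \eqref{iso}, its isotropic part has codimension at
least $N-d$ in it. Hence $\codim\tZ\ge N$. Forgetting the $U^s$ with $s<e(m-1)$
and rescaling the second summand, we see that $\tZ^m$ is a smooth pullback of
the scheme $\tZ$ for $N+1-m$. So it has pure codimension $N+1-m$. By descending
induction each $\tZ^m$ is Cohen--Macaulay, and each section is a
nonzerodivisor.
\end{proof}

\begin{prop}\label{lift}
Every isotropic chain lies in $\pi(\tZ)$ for large $N$.
\end{prop}
\begin{proof}
Let $U(U',U'',\phi)$ be isotropic, and put $d=\min\ga$, $g=\max\ga$.

\emph{Step 1.} We construct chains
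\[
U'=U'[g]\subset\dots\subset U'[0]=H=U''[0]\subset\dots\subset U''[g]=U''
\]
such that $H/U'[j]$ and $U''[j]/H$ have dimension vector $\min(\ga,j)$, and
$t^jU''[j]\subset U'[j]$.

Suppose that the $j$-th pair is given. Let $\chi$ be the indicator vector of
$\Sigma=\{i:\ga_i\ge j\}$. Any submodule $B$ of $M=H/U'[j]$ with $\dim B\le\chi$
lies in a submodule of dimension $\chi$. Indeed, suppose that the set
$\{i\in\Sigma:B_i=0\}$ is nonempty. If it is all of $\bZ/e$, add a socle vector
to $B$. Otherwise it contains some $i$ but not $i+1$, and we add a vector from
the nonzero kernel of $M_i\to M_{i+1}/B_{i+1}$.

By the dual statement, $U''[j]/H$ has a quotient of dimension $\chi$. Its kernel
defines $U''[j-1]$. Let $B\subset M$ be the image of $t^{j-1}U''[j-1]$. It
vanishes outside $\Sigma$ by \eqref{iso}. For $i\in\Sigma$ the module
$U''[j-1]_i/U'[j]_i$ has length $2j-1$ and is killed by $t^j$, so
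$\dim B_i\le1$. Enlarge $B$ to dimension $\chi$, and let $U'[j-1]$ be its
preimage.

\emph{Step 2.} For $1\le j\le d$ the modules $C'=U'[j-1]/U'[j]$ and
$C''=U''[j]/U''[j-1]$ are one-dimensional in each degree. Choose an integer
$a_j$ such that $C''_{a_j-1}\to C''_{a_j}$ is zero. Let $b_j\ge a_j$ be minimal
such that $C'_{b_j}\to C'_{b_j+1}$ is zero. Put $I_j=[b_j-el_j,a_j]$, where
$0\ll l_d\ll\dots\ll l_1\ll N$. For $b\le a$ let $j(b,a)$ be the minimum of
$\ga_b,\dots,\ga_a$ and of all $j-1$ such that $[b,a]$ contains a translate of
$I_j$ by a multiple of $e$. Define
\[
U^{a-b}_b=\{(x,\phi x+y):\ x\in U'[j]_b,\ y\in U''[j]_a\},\qquad j=j(b,a).
\]

We check that this is a point of $\tX$ over $U$. If $j'=j(b,a+1)$ is less than
$j=j(b,a)$, then either $j'=\ga_{a+1}$, or $j'=j-1$ and $a+1\equiv a_j$. In both
cases $U''[j]_a\subset U''[j']_{a+1}$. This gives $U^{s-1}\subset U^s$, and the
symmetric argument gives $uU^s\subset U^{s-1}$. The dimensions are correct
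because $j(b,a)\le\min(\ga_b,\ga_a)$.

\emph{Step 3.} By the proof of Lemma \ref{eq}, it remains to check \eqref{cond}
for $s\ge e-1$. Write $U^s=U(K',u^{-s}K'',\phi)$ and $\nu=\dim H/K'$. As in
\eqref{iso}, the condition says that $u^{\nu+s}\tr\phi\in\cR$ and
$u^\nu K''\subset K'$. The first inclusion holds because $\nu=ed$ or $s$ is
large. The second holds by Step 1 if $j(b,b+s)$ does not depend on $b$.

Otherwise there are $j$ and $0<p<e$ with $\nu=e(j-1)+p$ and the following
property. The chain $K'$ agrees with $U'[j]$ in the degrees
$b_j+1,\dots,b_j+p$, and $K''$ agrees with $U''[j]$ in the degrees
$a_j-p,\dots,a_j-1$. In all other degrees they agree with $U'[j-1]$ and
$U''[j-1]$. Let $y\in K''_a$ and $z=t^{j-1}u^py$. If $y\in U''[j-1]$, then
$z\in u^pU'[j-1]\subset K'$.

If not, we may assume that $a<a_j\le a+p$. Then $t^{j-1}u^{a_j-a}y\in U'[j-1]$,
and so $z\in U'[j-1]$. Suppose that $z\notin U'[j]$. Then the arrows of $C'$
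from $a_j$ to $a+p$ are nonzero, whereas $u^{e-p}z=t^jy\in U'[j]$. Hence
$a+p\le b_j<a+e$. So $K'$ agrees with $U'[j-1]$ in degree $a+p$, and $z\in K'$.
\end{proof}

\section{Quiver Grassmannians for cyclic quivers}
\subsection{Basics}
Finite-dimensional graded $\cR$-modules are the nilpotent representations of the
cyclic quiver with $e$ vertices, and $Q_N$ is a quiver Grassmannian. Every such
module is a sum of segments $[p,p']$, with one basis vector in each of the
degrees $p,\dots,p'$. We write $\hom$, $\ext$, $\en$ for the dimensions of
$\Hom$, ${\rm Ext}^1$, ${\rm End}$. The Euler form is
$\langle\iota,\ka\rangle=\sum\iota_i(\ka_i-\ka_{i+1})$, and
\[
q(\ga)=\langle\ga,\ga\rangle=\tfrac12\sum(\ga_i-\ga_{i+1})^2
\ge\max\ga-\min\ga .
\]
Put $M(-1)_i=M_{i-1}$. The standard two-term complex shows that
${\rm Ext}^1(M'',M')$ is dual to $\Hom(M',M''(-1))$.

\begin{lem}\label{long}
Let $M',M''$ have dimension vector $\ga$. The $\bC[t]$-module $\Hom(M',M''(-1))$
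has a summand isomorphic to $M''_i$ or $(M'_i)^*$ for some $i$. In particular,
$\ext(M'',M')\ge\min\ga$ and $\en M'\ge q(\ga)+\min\ga$.
\end{lem}
\begin{proof}
Take a longest segment among the summands of $M'$ and $M''(-1)$, of length $l$.
It is both projective and injective over $\cR/u^l$. So maps from it compute a
graded piece of the target, and maps to it compute the dual of a graded piece of
the source.
\end{proof}

\subsection{Dimensions of strata}
Let $\cS\subset Q_N$ be the nonempty locus where $M',M''$ have given isomorphism
types, and put $d=\min\ga$. There are finitely many such strata, and they are
$\Gamma$-stable. For any $Y\subset Q_N$ we write $\codim Y=\dim X-\dim Y$. For
fixed $U',U''$, the points of $\cS$ are given by the $\phi$ in
\[
\Phi=\{\phi:\ \phi U'\subset u^{-r}H,\ \phi H\subset u^{-r}U''\}.
\]
Since $H$ is projective and $r\equiv-1\pmod e$, we have
\begin{equation}\label{Phi}
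\Phi/\cA_r\simeq\Hom(M',M''(-1)).
\end{equation}

\begin{lem}\label{strata}
The stratum $\cS$ is irreducible, and
\[
\codim\cS=\en M'+\en M''-\hom(M'',M')\ge q(\ga)+d .
\]
If $\codim\cS=d\ge1$ and $t\Phi\subset\cA_r$, then $\ga$ is constant, $M'$ and
$M''$ have $d$ summands each, and $2d-1\le e$.
\end{lem}
\begin{proof}
The possible $U'$ and $U''$ form irreducible varieties of dimensions
$\hom(H,M')-\en M'$ and $\ext(M'',H)-\en M''$. Over their product, $\cS$ is a
vector bundle with fiber $\Phi/\Hom(U',U'')$. Passing through $\Hom(U',H)$, we
find
\[
\dim\Hom(U',U'')/\cA=\hom(H,M'')-q(\ga)+\ext(M',H).
\]
The numbers $\hom(H,M)$ and $\ext(M,H)$ depend only on the dimension vector of
$M$. Together with \eqref{Phi}, this gives the formula.

Let $K,I,C$ be the kernel, image and cokernel of a general map $M''\to M'$, with
dimension vectors $\ka,\iota,\ka$. The submodules of $M''$ of type $K$ with
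quotient of type $I$ form a variety of dimension at most
\[
\en M''-\en K-\en I-\langle\iota,\ka\rangle .
\]
Equality holds only if $M''$ is a general extension of $I$ by $K$. This follows
by counting pairs of a module structure and such a submodule, and subtracting
the dimension of the orbit of $M''$. The same bound applies to $I\subset M'$. A
map is determined by its kernel, its image and an automorphism of $I$. With
Lemma \ref{long} we obtain
\begin{align*}
\codim\cS&\ge\en K+\en C+\en I+\langle\iota,\ka\rangle+\langle\ka,\iota\rangle\\
&\ge q(\ga)+q(\ka)+2\min\ka+\min\iota\\
&\ge q(\ga)+\max\ka+\min\iota+\min\ka\ \ge\ q(\ga)+d .
\end{align*}

Suppose that $\codim\cS=d$. Then $\ga$ is constant, $\min\ka=0$,
$\en K=\en C=\max\ka$ and $\en I=d$. Also $M'$ and $M''$ are general extensions.
The module $K$ has at most $\max\ka$ summands, and
$\sum(\ka_{i+1}-\ka_i)^+\ge\max\ka$. Hence
\[
\dim(K/uK)_{i+1}=(\ka_{i+1}-\ka_i)^+\le\dim\ker(I_i\to I_{i+1}).
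\]
So $K\subset uM''$ for a general extension, and $M''$ has as many summands as
$I$. By duality the same is true for $M'$. This number is at most $\en I=d$.

If also $t\Phi\subset\cA_r$, then $t$ kills some $M'_i$ or $M''_i$ by Lemma
\ref{long}. So the number of summands is exactly $d$. Since $\en I=d$, the
summands of $I$ have length at most $e$ and there are no maps between them. All
of them pass through a vertex with $\ka_i=0$. Therefore they are nested
segments with distinct left ends and distinct right ends. This gives
$2d-1\le e$.
\end{proof}

\begin{lem}\label{dim}
Let $Y\subset\cS$ be an irreducible variety of isotropic chains, and let
$\ga\ne0$. Then $\codim Y\ge N+1$. If equality holds and $N,d\ge1$, then
$\Gamma Y$ is dense in $\cS$, $\codim\cS=d$ and $t\Phi\subset\cA_r$.
\end{lem}
\begin{proof}
Let $U$ be a general point of $\Gamma Y$. Let $\nu\ge0$ be minimal such that
$t^\nu\phi\in\cA_r$ for all $\phi$ representing $U$. By \eqref{trace}, for a
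suitable such $\phi$ the linear map $(G,\psi)\mapsto\tr(G\phi+\psi)$ has image
$t^{-N-\nu}\cO$. So \eqref{iso} imposes at least $N+\nu-d$ conditions on the
elements of $\Gamma$ which move $U$ into $Y$. Hence
\[
\codim Y\ge\codim\Gamma Y+N+\nu-d .
\]
If $\nu\ge1$, all the claims follow from Lemma \ref{strata}.

If $\nu=0$, then \eqref{Phi} gives
\[
\codim\Gamma Y\ge\codim\cS+\ext(M'',M')=\en M'+\en M''-q(\ga)\ge q(\ga)+2d .
\]
So $\codim Y\ge N+q(\ga)+d\ge N+1$. Suppose that equality holds with $N,d\ge1$.
Then $M'$ and $M''$ are segments of length $e$. So $tU''$ contains some
$y\in H_i\setminus uH$, and $\cA y=H_i\ne U'_i$. The requirement
$tGU''\subset U'$ is thus a nontrivial condition on $G$, in addition to the
$N-1$ conditions on $\psi$. This contradicts the equality.
\end{proof}

\subsection{Geometric consequences}
\begin{prop}\label{cm}
The variety $Z$ is Cohen--Macaulay, and $R\pi_*\cO_{\tZ}=\cO_Z$. Moreover,
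$H^{>0}(Z,\cL)=0$ and $H^0(Z,\cL)^*=\tilde L_{\La,N}$. The union of the $Z_N$ is
the set of all isotropic chains.
\end{prop}
\begin{proof}
For $J\subset[1,m-1]$, Lemma \ref{eq} gives an exact sequence
\begin{equation}\label{ses}
0\to\cO_{\tZ^{m+1}}(-\mu_{J\cup\{m\}})\to\cO_{\tZ^{m+1}}(-\mu_J)
\to\cO_{\tZ^m}(-\mu_J)\to0 .
\end{equation}
We use descending induction on $m$, starting from Proposition \ref{van}. It
shows that $R\pi_*\cO_{\tZ^m}(-\mu_J)$ is a sheaf of depth at least
$\dim X-(N+1-m)$ at closed points, and that its twist by $\cL$ has no higher
cohomology. It also shows that $\cO_X\to\pi_*\cO_{\tZ}$ and
$H^0(X,\cL)\to H^0(\tZ,\cL)$ are surjective.

So $R\pi_*\cO_{\tZ}=\cO_{Z'}$ for a subscheme $Z'\subset X$ of depth at least
$\dim X-N$. Its points are isotropic. By Lemma \ref{dim}, all its associated
points lie in the cell, where $Z'=\fu_N$. Hence $Z'=Z$, and $Z$ is
Cohen--Macaulay. By (A), the space $H^0(Z,\cL)$ is spanned by products of
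Pl\"ucker coordinates, so it is dual to the linear span of $Z$. The last claim
follows from Proposition \ref{lift}.
\end{proof}

\section{Singularities}
\subsection{Local equations}
Let $\sigma:\bA^d\to\tX$ be as in Section 2.2, and suppose that
$O=P\pi\sigma(0)$ has codimension $d$. Then $P\sigma(0)$ is open in a
transversal intersection of $d$ divisors $\pa_{s,i}$. So $P\times\bA^d\to\tX$ is
smooth along $c=0$. For $c\ne0$ the module $M'$ at $\pi\sigma(c)$ has fewer than
$d$ summands, so $\pi\sigma(c)\notin O$. Hence $\sigma(0)$ is isolated in its
fiber, and $\pi$ is an isomorphism near it. Thus $P\times\bA^d\to X$ is smooth
along $c=0$.

We compute the preimage of $Z$ in the coordinates \eqref{gauss}. Regard $c$ as a
diagonal matrix and write $\sum c_j^{-1}E_j=\eta c^{-1}\xi$. Here the columns of
$\eta$ are the $u^{-s_j}y_j$, and the rows of $\xi$ are the coordinates dual to
the $x_j$. The last two factors of \eqref{gauss} move this point of the cell to
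$\psi+G\eta(c+\xi h\eta)^{-1}\xi$. Put
\[
A=t^N\xi G\eta,\qquad B=t^{-1}\xi h\eta,\qquad\rho=t^N\tr\psi\in\cO .
\]
Apart from an open condition on $A$, these are independent parameters. The
entries $A_{lj},B_{lj}$ run over $u^{m_{lj}}\cO$, where $m_{lj}$ is the least
integer $\ge eN-s_j$ congruent to $\deg x_j-\deg x_l$ modulo $e$. Near $c=0$,
the preimage of $Z$ is the closure of the set where $\det c\ne0$ and
\begin{equation}\label{loc}
F(t):=\tr\bigl(A\adj(c+tB)\bigr)+\rho\det(c+tB)\in t^N\cO .
\end{equation}
At $c=0$, the dimension of $M'$ is the colength in $\cR^d$ of the span of the
columns of $tB$ and ${\rm diag}(u^{s_j})$. We write $F_i$ for the coefficient of
$t^i$ in $F$.

\subsection{Normality}
\begin{prop}\label{normal}
If $N\le1$ or $e\le4$, then $Z_N$ is normal.
\end{prop}
\begin{proof}
Since $Z_0=X_0$, we assume $N\ge1$. By Proposition \ref{cm}, it suffices to show
that $Z$ is smooth at the general point of each boundary divisor $Y$. Let this
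point lie in the stratum $\cS$, and put $d=\min\ga$.

Let $d=0$, say $\ga_i=0$. On the open set $\{\ga_i=0\}\subset X$ the function
$\tr\phi\in t^{-N}\cO/\cO$ is regular. Translations identify this open set with
the product of its intersection with $Z$ and $\bA^N$. So $Z$ is normal there.

Let $d\ge1$. By Lemmas \ref{dim} and \ref{strata}, we have $\cS\subset X$,
$d=\codim\cS\le N+1$ and $2d-1\le e$. Our hypothesis therefore gives $d\le2$. By
Lemma \ref{bb} and the normality of $X$, the map $\pi$ is an isomorphism over
the general point of $\cS$. Lemma \ref{slice}(1) shows that this point lies in
an orbit $O=P\pi\sigma(0)$ of codimension $d$. Since $\Gamma Y$ meets $O$ in a
dense subset, we can study $Y$ by means of \eqref{loc}, with $B$ general.

The general point of $O$ has $\dim M'=de$. Hence
$de\le\sum_j\min(s_j,e+m_{jj})$. By Lemma \ref{slice}(2), this forces
$s_j\ge eN$ and $m_{jj}=0$ for all $j$. For $d=2$ we also get
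$m_{12}+m_{21}\ge0$. So $F\in\cO$ and $\det B$ is a unit. It is enough to show
that $F_0,\dots,F_{N-1}$ have independent differentials at a general point over
$Y$.

For $d=1$ this is clear from $F=A+\rho(c+tB)$. Let $d=2$. At $c=0$ we have
$F=t\tr(A\adj B)+t^2\rho\det B$. So $F_1,\dots,F_{N-1}$ restrict to independent
linear forms in $(A,\rho)$. Together with $c=0$ they define an irreducible set
of codimension $N+1$, which must be the preimage of $Y$. They impose at most one
linear condition on $A$. Therefore
$dF_0=A_{11}(0)\,dc_2+A_{22}(0)\,dc_1$ is nonzero at the general point of this
set. The independence follows.
\end{proof}

\begin{prop}\label{nonnormal}
If $N\ge2$ and $e\ge5$, then $Z_N$ is not normal.
\end{prop}
\begin{proof}
Take $d=3$, $\deg x_j=j$, $\deg y_j=1-j$ and $s_j=r+2-2j$. We first check that
$O$ has codimension $3$.

Let $U$ be a torus fixed chain. To each vector $z=(v_p,0)$ or $(0,v_p)$ attach a
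point $(\alpha(z),\beta(z))$. Here $\beta(z)=\min\{i:z\in U_i\}$, and
$\alpha(z)$ equals $b$ or $b-r-\frac12$ respectively, where $b$ is the block of
$v_p$. Counting matrix units shows that $\dim PU$ is the number of pairs
$(z,z')$, modulo $t$, with $\alpha(z')\le\alpha(z)$ and $\beta(z')>\beta(z)$.
For $U=H\oplus H$ all points lie on the lines $\beta=\alpha$ and
$\beta=\alpha+r+\frac12$.

We reach $\pi\sigma(0)$ in three steps. The $j$-th step exchanges the second
coordinates of $(j,j)$ and $(\frac32-j,r+2-j)$, and likewise for their
translates by $\bZ(e,e)$. The rectangle with these two corners has width
$2j-\frac32<e$. It meets the two lines only in these corners, and it contains no
point moved in an earlier step. So each step lowers the count by exactly one.

Next, $m_{lj}=j-l$ because $j+l\le e+1$. After conjugation by ${\rm diag}(u^j)$,
the matrices $A,B$ in \eqref{loc} run over ${\rm Mat}_3(\cO)$. We restrict to
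invertible $B$. At $c=0$ we have $F=t^2\tr(A\adj B)+t^3\rho\det B$. So
\[
\Sigma=\{c=0,\ F_2=\dots=F_{N-1}=0\}
\]
is smooth and irreducible, of codimension $N+1$. Substitute $c=\epsilon\bar c$
with $\bar c_1=1$. Then $F_0=\epsilon^2f_0$ and $F_1=\epsilon f_1$. At
$\epsilon=0$, the equations $f_0=f_1=0$ define a conic and a line in the plane
of $\bar c$.

For a general point of $\Sigma$, they meet transversally in two points with
nonzero coordinates. This is an open condition, so one example suffices. For the
$3\times3$ matrices $A(0)=1+3E_{12}$ and $B(0)=1+E_{21}$ we get $F_2=0$ and
\[
f_0=\bar c_1\bar c_2+\bar c_1\bar c_3+\bar c_2\bar c_3,\qquad
f_1=2\bar c_1+2\bar c_2-\bar c_3 .
\]
The solutions are $(1:-2:-2)$ and $(-2:1:-2)$.

At such transversal points, the scheme $f_0=f_1=F_2=\dots=F_{N-1}=0$ is smooth
over the $\epsilon$-line. So a general point of $\Sigma$ is the limit of two
arcs in the preimage of $Z$, along which $(c_1:c_2:c_3)$ has different limits.
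Thus $\Sigma$ is a divisor in this preimage, and a rational map to $\bP^2$ is
undefined along it. This is impossible on a normal variety.
\end{proof}

\subsection{Rational singularities}
\begin{prop}\label{rat}
If $n\ge3$ and $N\ge8n$, the singularities of $Z_N$ are not rational.
\end{prop}
\begin{proof}
Give degree $r+1-s$ to the linear coordinates on the part of $\fu_N$ of height
$s$. The heights $s$ and $r+1-s$ occur equally often. So the volume form $d\phi$
on $\fu_N$ has degree
\[
\tfrac12e(N+1)\dim Z\ge\tfrac12eN(N+1)(n^2-1).
\]

Number the rows and columns of $\phi:H_i\to V/H_i$ starting next to $j_i$, and
let $h_l$ be the height of the entry $(l,l)$. Then $h_{l+n}=h_l+2e$ and
$h_1+\dots+h_n=ne$, and $|h_l-e|<e$ for $l\le n$. So every minor has degree at
most
\[
\sum_{l\ge1}(r+1-h_l)^+\le\sum_{l=1}^n\frac{(r+1+e-h_l)^2}{4e}
\le\frac{ne}4\bigl((N+1)^2+1\bigr).
\]

Put $p=\lfloor N/2\rfloor$. Let $f$ be the minor of $\phi:H_0\to V/H_e$ formed
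by the first $np$ rows and columns. It is nonzero at $\phi=xt^{-p-1}$ for an
invertible diagonal $x\in\msl_n$, and its degree is
$nep(N-p)\ge ne(N^2-1)/4$. By \eqref{cl}, the coefficient of $\pa_{s,i}$ in
$\ve_{e,0}$ is at most $\lfloor s/e\rfloor$, which is its coefficient in
$\mu_{[1,N]}$. So $f$ is a section of $\cO(\mu_{[1,N]})$. By Lemma \ref{eq} and
adjunction, this line bundle restricts to $\om_{\tZ}\otimes\pi^*\om_X^{-1}$.
Applying the trace map $\pi_*\om_{\tZ}\to\om_Z$, we see that $f\,d\phi$ extends
to a section of $\om_Z\otimes\om_X^{-1}$.

The valuation $-\deg$ is proportional to the order along a divisor $E$ on some
resolution of $Z$. The bundle $\om_X^{-1}$ is generated by products of $2n$
Pl\"ucker coordinates. Choose such a product $f'$ which does not vanish at the
center of $E$. If $Z$ has rational singularities, the form $(f/f')\,d\phi$ is
regular along $E$. This means that $\deg f+\deg d\phi<\deg f'$. Our estimates
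turn this into
\[
(n-2)N^2<(2n^2+2)N+4n^2+n ,
\]
which is false for $n\ge3$ and $N\ge8n$.
\end{proof}

\begin{rem}
The condition $n\ge3$ is needed. For $n=2$ the form $\om$ is symplectic and
$\fu_N$ is an orbit of a parahoric subgroup of $Sp_4((t))$, so $Z_N$ is a
Schubert variety. We do not claim that the bound $8n$ is optimal.
\end{rem}

\section{PBW graded modules}
\subsection{Flatness}
Let $D\subset{\rm Gr}(n,2n)$ be the closure of the set of graphs of traceless
matrices. This is the variety $Z_1$ for $e=1$. So it is the hyperplane section
$\om=0$, it is normal, and $\chi(D,\cO(k))=h^0(D,\cO(k))=\delta_k$.

\begin{prop}\label{count}
$h^0(Z_N,\cL)=\delta_k^N\,h^0(Z_0,\cL)$.
\end{prop}
\begin{proof}
In this proof we replace power series by polynomials. Put
$\mathbf M=H\oplus u^{1-e}H$. For $z\in\bC$ consider the graded submodules
\[
K=\{(x,\phi x+(t-z)y):\ x,y\in H\},\qquad
\phi\in\cA_{e-1}/(t-z)\cA,\quad\tr\phi(z)=0 .
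\]
They contain $u^{e-1}(t-z)\mathbf M$. Let $\mathcal Z\to\bA^1$ be their closure
in the relative Grassmannian of $\mathbf M/u^{e-1}(t-z)\mathbf M$. By the
Chinese remainder theorem, $\mathcal Z$ is the trivial family with fiber
$Z_0\times D$ over $z\ne0$.

The closed condition $\om(K_i)\subset(t-z)\det(H_i)$ holds on $\mathcal Z$.
Multiply the second summand by $t^{-1}$. Then the fiber at $z=0$ consists of
isotropic chains in $Q_1$, and it meets the cell in the reduced scheme $\fu_1$.
All its components have dimension $\dim Z_1$, so its reduction is $Z_1$ by Lemma
\ref{dim}. By Proposition \ref{normal} and (C), the fiber is $Z_1$ as a scheme.

Let $N\ge1$. Let $\mathcal T\to\mathcal Z$ be the tower of Grassmann bundles of
sequences $K=K^{e(N-1)}\supset\dots\supset K^0$, subject to the conditions
defining $\tX$. It carries the line bundle
$\cL=\bigotimes\det(\mathbf M_i/K_i^0)^{k_i}$ and the classes
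$\mu_s=c_1(S_s^*)$. By flatness, the number
\[
\sum_{J\subset[1,N-1]}(-1)^{|J|}\chi(\mathcal T_z,\cL(-\mu_J))
\]
does not depend on $z$.

The map $\tZ^N\to\mathcal T_0$ is a smooth base change of the map $\tZ\to Z$ for
$N=1$. So by Proposition \ref{cm} and \eqref{ses}, the value at $z=0$ is
$\chi(Z_N,\cL)$. For $z\ne0$ we have $\mathcal T_z=\mathcal T'\times D$, where
$\mathcal T'$ is the corresponding tower over $Z_0$. The bundle $\cL$ restricts
to $\cL\boxtimes\cO(k)$, and the $\mu_J$ come from $\mathcal T'$. The same
argument gives the value $\chi(Z_{N-1},\cL)\,\delta_k$. The higher cohomology
vanishes by Proposition \ref{cm}, so the claim follows by induction.
\end{proof}

\subsection{The upper bound}
Let $A_k$ be the quotient of $S(\msl_n)$ by the elements $x^{k+1}$, where $x$ is
nilpotent of rank one. Its dimension was computed in \cite{FFL}. We include a
proof of the bound that we need.

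\begin{lem}\label{base}
We have $\dim A_k\le\delta_k$ and $\dim L^a_{\La,0}\le h^0(Z_0,\cL)$.
\end{lem}
\begin{proof}
The graded duals of these algebras consist of polynomials $f$ on $\msl_n$ and on
$\fu_0$. A relation $x^{m+1}=0$ says that $f$ has degree at most $m$ on lines
with direction $x$. We regard $f$ as a rational section of $\cO(k)$ on $D$, or
of $\cL$ on $Z_0=X_0$, and show that it is regular. Both varieties are normal.
So it suffices to reach the general point of each boundary divisor by a line on
which $\deg f$ is at most the degree of the bundle.

Let $U$ be a general point of a boundary divisor of $D$. The locus
$\dim U\cap(0\oplus W)\ge2$ has codimension four in ${\rm Gr}(n,2n)$. So $U$
meets $0\oplus W$ in a line $\bC w$, and it projects onto a hyperplane
$\ker\xi\subset W$. The equation $\om|_U=0$ says that $\xi(w)=0$. Now $U$ is the
limit of the graphs of $\phi+c\,w\otimes\xi$ as $c\to\infty$. Here $\phi$ can be
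changed by any element of $w\otimes W^*$, so it can be taken traceless. The
bundle has degree $k$ on this line, as required.

For $X_0$, Lemma \ref{slice}(3) shows that the point lies in an orbit
$P\pi\sigma(0)$ with $d=1$. The matrix unit $E_1$ goes from a block $b$ to a
block $a$, with $0<a-b<e$. The factor $h\in t\cA$ of \eqref{gauss} fixes
$\pi\sigma(0)$, since $hU''\subset U'$ there. So the point is the end of a line
with direction $x=G_1E_1G_2$, where $G_1,G_2\in\cA^\times$. The bundle $\cL$ has
degree $m=k_b+\dots+k_{a-1}$ on this line.

Modulo $\cA$, the element $x$ is a rank one matrix $w\otimes\xi$ supported in
the blocks $b,\dots,a$, and $\xi$ is nonzero on the block $b$. Changing $w$
within that block does not change $x$ modulo $\cA$, so we may assume
$\xi(w)=0$. Then $x$ is conjugate to a highest root vector of the Levi
subalgebra $\msl(H_a/H_{b-1})\subset\widehat{\msl}_n$. The value of $\La$ on the
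corresponding coroot is $m$. Hence $x^{m+1}$ kills the highest weight vector.
\end{proof}

\begin{lem}\label{fusion}
$\dim L^a_{\La,N}\le(\dim A_k)^N\dim L^a_{\La,0}$.
\end{lem}
\begin{proof}
For $x\in\msl_n$ put $x(z)=\sum_l(xt^{-l})z^l\in L^a_\La[[z]]$. By (D), these
series satisfy the relations of $A_k$. Let $C$ be the $\bC((z))$-subalgebra of
$L^a_\La((z))$ generated by $L^a_{\La,0}$ and all $x(z),x(2z),\dots,x(Nz)$. Its
dimension is at most the right hand side of the inequality. The constant terms
of the elements of $C\cap L^a_\La[[z]]$ form a subalgebra of dimension at most
$\dim C$. We show that it contains $\fu_N$.

Let $x$ be a root vector or a diagonal matrix, and let $l_0$ be minimal such
that $xt^{-l_0}$ has height at least $e$. The earlier terms of $x(z)$ lie in
$\fu_0$. So $C$ contains $\sum_{l\ge l_0}(xt^{-l})(jz)^l$ for $1\le j\le N$.
Inverting a Vandermonde matrix, we find elements $xt^{-l}+O(z)$ in $C$ for
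$l_0\le l<l_0+N$. These $xt^{-l}$ span $\fu_N$ modulo $\fu_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{fdim}.}
Lemmas \ref{fusion} and \ref{base} and Propositions \ref{count} and \ref{cm}
give
\[
\dim L^a_{\La,N}\le\delta_k^N\dim L^a_{\La,0}\le\delta_k^Nh^0(Z_0,\cL)
=h^0(Z_N,\cL)=\dim\tilde L_{\La,N}.
\]
Since $\tilde L_{\La,N}$ is a quotient of $L^a_{\La,N}$, equalities hold. Thus
\eqref{map} is injective on $L^a_{\La,N}$ and identifies $\Fl^a_{\La,N}$ with
$Z_N\subset X_N$. The first two claims now follow from Proposition \ref{cm},
applied to the weights $m\La$. The last two are Propositions \ref{normal},
\ref{nonnormal} and \ref{rat}. \qed

\smallskip
\noindent{\bf Proof of Theorem \ref{infdim}.}
The spaces $L^a_{\La,N}$ exhaust $L^a_\La$, so \eqref{map} is injective. By
Proposition \ref{cm}, the union of the varieties $\Fl^a_{\La,N}$ is the set of
isotropic chains. This set is closed in $\bP(\mathbf F)$, so it equals
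$\Fl^a_\La$. \qed

\end{document}
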